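\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dbarb}{\bar\partial_b}
\newcommand{\Lb}{\bar L}
\newcommand{\Lev}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\Har}{\mathcal H}
\newcommand{\Zl}{Z_{\mathrm{loc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Rre}{Re}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Regularity for $\dbarb$ on the whole Sobolev scale]
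{Regularity for $\dbarb$ on the whole Sobolev scale\\ on CR-manifolds of hypersurface type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Results}

This paper proves closed range and regularity theorems for $\dbarb$ under a local, CR invariant
condition on the Levi form, which we call $\Zl(q)$. The condition is strictly weaker than weak
$Y(q)$. Under it, we construct one inner product on $L^2$ whose complex Green operator, solution
operators and Szeg\H o projections are bounded on all Sobolev spaces at once. As far as we know,
this conclusion is new even for pseudoconvex manifolds. The construction also answers a question
about $\dbar$ recorded by Boas and Straube.

Throughout, $M^{2n-1}\subset\C^N$ is a smooth, compact, oriented CR-manifold of hypersurface type,
without boundary. For pseudoconvex boundaries, closed range of $\dbarb$ is due to Shaw \cite{Sh85},
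Boas and Shaw \cite{BoSh86}, and Kohn \cite{Ko86}. Nicoara \cite{Ni06} treated embedded
pseudoconvex manifolds with $n\ge3$, and Baracco \cite{Ba12} those with $n=2$. Harrington and Raich
\cite{HR11} replaced pseudoconvexity by a condition called weak $Y(q)$, which they broadened in
\cite{HR15} for boundaries in Stein manifolds. Coacalle and Raich \cite{CR21} then proved the
theorems of \cite{HR11} under the broader condition. Theirs is the most general earlier result of
this kind that we know.

The proofs in \cite{Ni06,HR11,CR21} use the global weights $e^{\pm t|z|^2}$, and this has two costs.
First, the eigenvalues of the Levi form must be computed in a metric compatible with a global
weight, a restriction pointed out in \cite[\S2.3]{HR11}. Second, estimates in $H^s$ require
$t\ge T_s$, so the operators change with $s$. We remove the first restriction by coupling $\dbarb$
to the Koszul complex of the functions $z_j-w_j$, which concentrates the problem at the single point
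$w$. We remove the second by gluing projections along the $s$-axis.

The condition $\Zl(q)$ is stated in Definition \ref{def:Zloc}. Weak $Y(q)$, in the sense of either
\cite{HR11} or \cite{CR21}, implies $\Zl(q)$ (Proposition \ref{prop:compare}). Since weak $Y(q)$ and
weak $Y(n-1-q)$ are the same condition, nothing is lost by taking $q\le n-1-q$.

\begin{thm}\label{thm:one}
Let $M^{2n-1}\subset\C^N$ satisfy $\Zl(q)$, and let $1\le q\le p\le n-1-q$.
\begin{enumerate}
\item For every $s\in\R$, the operators $\dbarb:H^s_{0,p-1}(M)\to H^s_{0,p}(M)$ and
$\dbarb:H^s_{0,p}(M)\to H^s_{0,p+1}(M)$ have closed range. So do the operators $\dbarb^*$ in the
opposite directions.
\item The Kohn Laplacian $\Box_b$ has closed range and finite dimensional kernel in $L^2_{0,p}(M)$.
\item There is $\eta>0$ such that the complex Green operator $G_p$, the canonical solution operators
$\dbarb^*G_p$, $G_p\dbarb^*$, $\dbarb G_p$, $G_p\dbarb$, and the Szeg\H o projections in degrees
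$p-1$ and $p$ are bounded on $H^s$ for $|s|<\eta$.
\item If $N=n$, then $\Box_b$ is injective on $L^2_{0,p}(M)$.
\end{enumerate}
\end{thm}

After an arbitrarily small change of inner product, the restriction on $s$ in (iii) disappears.

\begin{thm}\label{thm:two}
Let $M^{2n-1}\subset\C^N$ satisfy $\Zl(q)$, where $1\le q\le n-1-q$, and let $\epsilon>0$. There are
inner products $\langle\cdot,\cdot\rangle_\dagger$ on $L^2_{0,j}(M)$, $q-1\le j\le n-q$, with
\[
(1-\epsilon)\|u\|\le\|u\|_\dagger\le(1+\epsilon)\|u\|,
\]
such that the following hold for all $q\le p\le n-1-q$, for $j=p$ and $j=p+1$, and for all $s\in\R$
simultaneously. Adjoints, projections and canonical solutions refer to these inner products.
\begin{enumerate}
\item The complex Green operator $G_{p,\dagger}$ of
$\Box_{b,\dagger}=\dbarb\dbarb^\dagger+\dbarb^\dagger\dbarb$ is bounded on $H^s_{0,p}(M)$.
\item The canonical solution operators $K_j:H^s_{0,j}(M)\to H^s_{0,j-1}(M)$ for $\dbarb$ and
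$K_j^\dagger:H^s_{0,j-1}(M)\to H^s_{0,j}(M)$ for $\dbarb^\dagger$ are bounded.
\item The Szeg\H o projection $S_{j-1}=I-K_j\dbarb$ and the projection $\Pi_j=\dbarb K_j$ onto the
range of $\dbarb$ are bounded on $H^s$.
\item The harmonic projection $\Har_p$ has finite rank and a smooth kernel, and
\[
f=\dbarb K_pf+K_{p+1}\dbarb f+\Har_pf
\]
for every $(0,p)$-current $f$. Hence the cohomology in degree $p$ is the same in $C^\infty$, in
$H^s$ and in currents.
\item If $f\in H^s_{0,j}(M)$ is $\dbarb$ of a current, then $u=K_jf$ solves $\dbarb u=f$ with
$\|u\|_s\le C_s\|f\|_s$. In particular, $u$ is smooth when $f$ is.
\item If $s\ge0$, then $\dbarb^\dagger$ has closed range on $H^s_{0,j}(M)$ and $\Box_{b,\dagger}$ has
closed range on $H^s_{0,p}(M)$.
\end{enumerate}
\end{thm}

The next theorem shows that our hypothesis cannot be reduced to weak $Y(q)$ by changing the metric.
It also shows that the hypothesis cannot be relaxed to a count of negative eigenvalues.

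\begin{thm}\label{thm:examples}\leavevmode
\begin{enumerate}
\item For $n\ge5$, the hypersurface $(|z_1|^2-1)^2+|z_2|^4+\dots+|z_n|^4=2$ satisfies $\Zl(2)$. It
fails weak $Z(p)$ for every $1\le p\le n-2$, every Hermitian metric and both orientations.
\item For each $1\le p\le n-1$ there is a smooth compact hypersurface $M\subset\C^n$ whose Levi form
has at most one negative eigenvalue at each point, and for which the range of
$\dbarb:L^2_{0,p-1}(M)\to L^2_{0,p}(M)$ is not closed.
\end{enumerate}
\end{thm}

On a smooth bounded pseudoconvex domain, Kohn's solution operators for $\dbar$ \cite{Ko73} also
depend on the Sobolev level, and the unweighted Bergman projection can be irregular \cite{Ba92}.
Boas and Straube \cite[\S3]{BS99} credit Sibony with a linear solution operator whose loss of
derivatives is arbitrarily small, and they list the existence of one with no loss as an open
question. Such operators are known on strictly pseudoconvex domains and on convex domains of finite
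type (see \cite{SY,Yao} for sharp gains), and a preprint of Ehsani \cite{Eh2} addresses $n=2$. Our
gluing argument settles the general case.

\begin{thm}\label{thm:domain}
Let $\Omega\subset\C^n$ be a smooth bounded pseudoconvex domain, $n\ge2$, and let $1\le p\le n$.
There is a linear operator $K:L^2_{0,p}(\Omega)\cap\ker\dbar\to L^2_{0,p-1}(\Omega)$ such that
$\dbar Kf=f$ and $\|Kf\|_s\le C_s\|f\|_s$ for every $s\ge0$.
\end{thm}

\begin{rem}
We do not claim that $\Zl(q)$ is necessary. The inner product in Theorem \ref{thm:two} comes from a
limiting process rather than an explicit weight, and we do not claim that $\dbarb^\dagger$ itself
preserves smooth forms.
\end{rem}

Several of our tools are borrowed. Weights and the microlocal splitting go back to Kohn
\cite{Ko73,Ko86}, and the integration by parts against a matrix $\Upsilon$ is that of
\cite{HR15,CR21}. Lemma \ref{lem:cone} is modeled on the projection property of Taylor's joint
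spectrum \cite{Ta70}. Lemma \ref{lem:nearby} is a version of an observation of Kohn and his school
\cite[\S3]{BS99}. Proposition \ref{prop:glue} follows the classical scheme of Cousin splitting, Runge
approximation and a Mittag-Leffler limit, carried out in a Wiener algebra of block matrices. That a
regular projection yields a regular solution operator was noted in \cite{Eh1}.

Section \ref{sec:def} defines $\Zl(q)$ and proves Theorem \ref{thm:examples}. Section
\ref{sec:local} contains the local computations, and Section \ref{sec:basic} the basic estimate.
Section \ref{sec:reg} proves closed range at each level and glues the levels together. Theorem
\ref{thm:two} is proved in Section \ref{sec:two}, and Theorems \ref{thm:one} and \ref{thm:domain} in
Section \ref{sec:one}.

\section{Definitions and Notation}\label{sec:def}

\subsection{CR manifolds and $\dbarb$}
Put $m=n-1$. Hypersurface type means that $T^{1,0}M=T^{1,0}\C^N\cap\C TM$ has constant rank $m$. The
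orientation is given by a purely imaginary vector field $T$ transverse to $T^{1,0}M\oplus T^{0,1}M$.
The operator $\dbarb$ acts on sections of $\Lambda^{0,p}=\bigwedge^p(T^{0,1}M)^*$. A volume form and
a Hermitian metric on $T^{1,0}M$ define the $L^2$ inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$.

Fix a connection Laplacian $\Delta$ that preserves degrees, and let $\Lambda=(I+\Delta)^{1/2}$ and
$\|u\|_s=\|\Lambda^su\|$. The powers $\Lambda^s$ form a holomorphic family of classical
pseudodifferential operators with scalar principal symbols \cite{Se67}. All pseudodifferential
operators below are classical, and $\WF(B)$ denotes the microsupport of $B$.

A first order operator $D$ acts on $H^s$ with domain $\{u\in H^s:Du\in H^s\}$. By Friedrichs' lemma,
smooth sections are dense in this domain for the graph norm. Thus formal adjoints agree with Hilbert
space adjoints. In Theorem \ref{thm:two}(vi), the domain consists of those $u\in H^s$ in the $L^2$
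domain whose image lies in $H^s$.

Let $\Sigma$ be the set of nonzero real covectors that annihilate $T^{1,0}M$. The symbol sequence of
$\dbarb$ is exact off $\Sigma$. The principal symbol $\sigma(T)$ is real, and $\Sigma$ is the
disjoint union of the sets $\Sigma^\pm=\Sigma\cap\{\pm\sigma(T)>0\}$.

\subsection{The Levi form and eigenvalue conditions}
The Levi form is defined by $[L,\Lb']\equiv\Lev(L,L')T$ modulo $T^{1,0}M\oplus T^{0,1}M$. Given a
metric, we regard $\Lev$ as a Hermitian endomorphism with eigenvalues $\mu_1\le\mu_2\le\cdots$.

In \cite{HR15,CR21}, $M$ satisfies \emph{weak $Z(q)$} if, for the induced metric, there is a smooth
Hermitian endomorphism $\Upsilon$ of $T^{1,0}M$ with
\[
0\le\Upsilon\le I,\qquad \mu_1+\dots+\mu_q\ge\tr(\Upsilon\Lev),\qquad \tr\Upsilon\ne q .
\]
\emph{Weak $Y(q)$} means weak $Z(q)$ together with weak $Z(m-q)$. In \cite{HR11}, $\Upsilon$ is a
locally defined orthogonal projection and the sign of $q-\tr\Upsilon$ is fixed. A partition of unity
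shows that this is a special case.

\begin{defn}\label{def:Zloc}
Let $1\le q\le m$. We say that $M$ satisfies $\Zl(q)$ if every point has a neighborhood $U$ on which
there exist
\begin{enumerate}
\item smooth CR functions $F_1,\dots,F_r$, with $0\le r<q$, whose differentials are independent on
$T^{1,0}U$ and have common kernel $W\subset T^{1,0}U$;
\item a smooth subbundle $V$ with $T^{1,0}U=W\oplus V$ and $\Lev(V,W)=0$;
\item a Hermitian metric on $W$ and a smooth Hermitian endomorphism $\Upsilon$ of $W$ such that
\[
0\le\Upsilon\le I,\qquad \mu_1+\dots+\mu_{q-r}\ge\tr(\Upsilon\Lev|_W),\qquad \tr\Upsilon<q-r,
\]
where the $\mu_j$ are the eigenvalues of $\Lev|_W$ in increasing order.
\end{enumerate}
\end{defn}

The metric is arbitrary, the data on different neighborhoods are unrelated, and nothing is assumed
about $\Lev|_V$. When $r=0$, only (iii) remains.

The diagonal entries $y_j$ of $\Upsilon$ in an orthonormal eigenbasis of $\Lev|_W$ lie in $[0,1]$.
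Hence, for every $k$,
\begin{equation}\label{eq:trace}
\mu_1+\dots+\mu_k-\tr(\Upsilon\Lev|_W)=\sum_{j\le k}(1-y_j)\mu_j-\sum_{j>k}y_j\mu_j
\le\mu_k\,(k-\tr\Upsilon).
\end{equation}
So (iii) forces $\mu_{q-r}\ge0$, and consequently
\begin{equation}\label{eq:perc}
\sum_{j\in J}\mu_j\ge\tr(\Upsilon\Lev|_W)\qquad\text{whenever }|J|\ge q-r .
\end{equation}

\begin{prop}\label{prop:compare}
If $M$ satisfies weak $Y(q)$, then it satisfies $\Zl(q)$ for a suitable orientation of its
components.
\end{prop}

\begin{proof}
We may assume that $M$ is connected. At a maximum point $x_0$ of $|z|^2$ on $M$, the form
$\alpha=\sum z_j\,d\bar z_j$ annihilates $T^{1,0}M\oplus T^{0,1}M$. For a $(1,0)$ field $L$ we
therefore have
\[
0\ge L\Lb|z|^2=\sum|Lz_j|^2+\alpha([L,\Lb])=\sum|Lz_j|^2+\Lev(L,L)\,\alpha(T)\quad\text{at }x_0 .
\]
Thus $\Lev$ is definite at $x_0$. Replacing $(T,\Upsilon)$ by $(-T,I-\Upsilon)$ interchanges weak
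$Z(q)$ and weak $Z(m-q)$, so we may assume that $\Lev$ is positive definite there. Take $r=0$. By
\eqref{eq:trace}, $\tr\Upsilon\le q$ at $x_0$. Since $\tr\Upsilon\neq q$ on $M$, it follows that
$\tr\Upsilon<q$ everywhere.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{thm:examples}(i)]
Write $M=\{\phi+\psi=0\}$ with $\phi=(|z_1|^2-1)^2-2$ and $\psi=\sum_{j\ge2}|z_j|^4$. Choose $T$ so
that $\Lev$ is the complex Hessian of $\phi+\psi$. Where $\psi>0$, take $r=1$ and $F_1=z_1$. Then
$W=\{X=\sum_{j\ge2}X_j\partial_{z_j}:X\psi=0\}$ and $\Lev|_W\ge0$. Let $V$ be spanned by
\[
L=\partial_{z_1}-\frac{\phi_{z_1}}{2\psi}\sum_{j\ge2}z_j\partial_{z_j}.
\]
For $X\in W$ we find $\Lev(L,X)=-\phi_{z_1}\overline{X\psi}/\psi=0$. So Definition \ref{def:Zloc}
holds with $q=2$ and $\Upsilon=0$. Moreover,
\[
\Lev(L,L)=a(z_1):=4|z_1|^2-2+|\phi_{z_1}|^2/|\phi|,
\]
which is positive for $|z_1|\ge1$. Hence $\Lev\ge0$ on the open set $M\cap\{|z_1|>1\}$. This set
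contains all points with $\psi=0$, and on it we take $r=0$ and $\Upsilon=0$.

Now consider the arc in $M$ given by $0\le z_1\le1$, $z_2=\dots=z_{n-1}=0$, $z_n>0$. Along it
$\Lev=a\,|dz_1|^2$. The function $a$ is real analytic and changes sign, because $a(0)=-2$. In any
metric, $\Lev$ is a positive multiple of $a\pi$, where $\pi$ is a continuous orthogonal projection of
rank one. For $1\le p\le n-2$, weak $Z(p)$ forces $\tr(\Upsilon\pi)=1$ where $a<0$ and
$\tr(\Upsilon\pi)=0$ where $a>0$. This contradicts the continuity of $\Upsilon$. Reversing the
orientation only changes the sign of $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(ii)]
Use coordinates $(z,w)\in\C^p\times\C^k$, where $k=n-p$, and let $x_1,\dots,x_{2p}$ be the real
coordinates of $z$. Put $Q=[-1,1]^{2p}$ and $\Phi=\sum_i\big((x_i-1)^{-2}+(x_i+1)^{-2}\big)$. Define
$\phi=0$ on $Q$ and on the hyperplanes $x_i=\pm1$, and $\phi=-e^{-\Phi}$ elsewhere. Then $\phi$ is
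smooth. Its complex Hessian is either zero or
$e^{-\Phi}(\Phi_{z_i\bar z_j}-\Phi_{z_i}\Phi_{\bar z_j})$. Since $\Phi$ is locally convex, this
Hessian has at most one negative eigenvalue.

Let $\kappa$ be smooth, convex, nondecreasing, unbounded and zero on $[0,4p]$, and set
\[
M=\{|w|^2e^{\phi(z)}+\kappa(|z|^2)=1\}.
\]
This is a smooth compact hypersurface. On the dense subset $w\ne0$ it is defined by
$\phi+\log|w|^2-\log(1-\kappa(|z|^2))$, which is $\phi$ plus a plurisubharmonic function. So the Levi
form has at most one negative eigenvalue everywhere.

Choose a real $\chi\in C_c^\infty(\{|z|^2<4p\})$ equal to $1$ near $Q$. Write $dz$, $d\bar z$ and
$dw$ for the full wedge products of the coordinate differentials. For positive integers $\tau$ let
\[
f=\chi e^{\tau\phi}w_1^\tau\,d\bar z,\qquad
\beta=\frac{\bar w_1^\tau}{|w|^{2\tau+2k}}\sum_{j=1}^k(-1)^{j-1}\bar w_j\bigwedge_{i\ne j}d\bar w_i .
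\]
Euler's identity gives $\dbar\beta=0$ for $w\neq0$. The form $f$ is $\dbarb$-exact, because
$\chi e^{\tau\phi}d\bar z$ has a smooth $\dbar$-primitive on $\C^p$. If the range of $\dbarb$ were
closed, we could solve $\dbarb u=f$ with $\|u\|\le C\|f\|$, where $C$ is independent of $\tau$.
Stokes' theorem would then give
\[
\Big|\int_Mf\wedge\chi\beta\wedge dz\wedge dw\Big|
=\Big|\int_Mu\wedge d\chi\wedge\beta\wedge dz\wedge dw\Big|
\le C\|f\|\,\big\||d\chi|\,|\beta|\big\|.
\]
Over the support of $\chi$, parametrize $M$ by $w=e^{-\phi/2}\omega$ with $|\omega|=1$, and let
$c_\tau=\int_{|\omega|=1}|\omega_1|^{2\tau}$. The left side is a fixed positive multiple of
$c_\tau\int\chi^2e^{\tau\phi}$. Also $|f|\le C|\chi| e^{\tau\phi/2}|\omega_1|^\tau$ and
$|\beta|\le Ce^{\tau\phi/2}|\omega_1|^\tau$. Therefore
\[
\int_{\C^p}\chi^2e^{\tau\phi}\le C\int_{\C^p}|d\chi|^2e^{\tau\phi}.
\]
The left side is at least the volume of $Q$. The right side tends to $0$ as $\tau\to\infty$, since
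$\phi<0$ almost everywhere off $Q$. This is a contradiction.
\end{proof}

At each individual point of the second example, the projection $\Upsilon$ onto a lowest eigenvector
satisfies Definition \ref{def:Zloc}(iii) with $q=2$ and $r=0$. Taking $2\le p\le n-3$, we see that
Theorem \ref{thm:one} becomes false if no regularity is required of $\Upsilon$.

\section{Computations in Local Coordinates}\label{sec:local}

\subsection{Frames and weights}
Fix $x_0\in M$ and the data of Definition \ref{def:Zloc} near $x_0$. Shrink $U$ so that these data
are smooth near $\overline U$, and put $\ell=m-r$. Choose an orthonormal frame $L_1,\dots,L_\ell$ of
$W$. Let $L_{\ell+1},\dots,L_m$ be the frame of $V$ with $L_{\ell+a}F_b=\delta_{ab}$. After shrinking
$U$ again, give $T^{1,0}M$ a metric for which $L_1,\dots,L_m$ is orthonormal on $U$. Norms and
adjoints in this section refer to this metric.

The field
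\[
T_0=T-\sum_{a=1}^r\big((TF_a)L_{\ell+a}+(T\bar F_a)\Lb_{\ell+a}\big)
\]
is purely imaginary, annihilates every $F_a$ and $\bar F_a$, and has the same symbol as $T$ on
$\Sigma$. Each $L_j$ and $\Lb_j$ sends $F_a$ and $\bar F_a$ to constants, so their commutators also
annihilate these functions. With $c_{kj}=\Lev(L_k,L_j)$, it follows that
\begin{equation}\label{eq:bracket}
[L_k,\Lb_j]-c_{kj}T_0\quad\text{is a section of }W\oplus\overline W,\qquad 1\le j,k\le m .
\end{equation}

Choose $\zeta_1,\dots,\zeta_m\in C^\infty(M)$ with $\zeta_k=0$, $L_j\zeta_k=\delta_{jk}$ and
$\Lb_j\zeta_k=0$ at the point $x_0$. Put $\lambda=\frac12\sum|\zeta_k|^2$. Then $d\lambda=0$ and
$(\Lb_jL_k+L_k\Lb_j)\lambda=\delta_{jk}$ at $x_0$.

\subsection{$\dbarb$ and its adjoint}
For $t\in\R$ let $\dbar_t=e^{-t\lambda}\dbarb e^{t\lambda}$. Let $\bar\omega_j$ be the coframe dual
to $\Lb_j$ and put $e_j=\bar\omega_j\wedge{}$, so that $e_je_k^*+e_k^*e_j=\delta_{jk}$. Let
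$Z_j=\Lb_j+t(\Lb_j\lambda)$ act on the coefficients of forms in this coframe. On $U$, the operator
$\dbar_t$ differs from $d_t=\sum e_jZ_j$ by a bundle map independent of $t$. Also
$Z_k^*=-L_k+t(L_k\lambda)+f_k$, with $f_k$ smooth and independent of $t$.

We write $\mathcal E$ for any operator $\sum_{i\le\ell}(a_iZ_i+b_iZ_i^*)+c$ whose smooth matrix
coefficients are independent of $t$. Only indices $i\le\ell$ are allowed here. By
\eqref{eq:bracket},
\begin{equation}\label{eq:comm}
[Z_j,Z_k^*]=c_{kj}T_0+t\theta_{jk}+\mathcal E,\qquad \theta_{jk}(x_0)=\delta_{jk},
\end{equation}
where the functions $\theta_{jk}$ are smooth and independent of $t$.

\begin{lem}\label{lem:identity}
Let $Y=(Y_{jk})_{j,k\le\ell}$ be a Hermitian matrix, smooth near $\overline U$, with $0\le Y\le I$.
For all $t\in\R$ and all smooth forms $u$ supported in $U$,
\[
2\|\dbar_tu\|^2+2\|\dbar_t^*u\|^2\ge\Rre(h_YT_0u,u)+t\Rre(\Theta_Yu,u)-C\|u\|^2 .
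\]
Here the constant $C$ and the smooth bundle map $\Theta_Y$ are independent of $t$, and
\[
h_Y=\sum_{j,k\le\ell}c_{kj}(e_je_k^*-Y_{jk}),\qquad \Theta_Y(x_0)=\sum_{j\le\ell}(e_je_j^*-Y_{jj}).
\]
\end{lem}

\begin{proof}
The anticommutation relations give
\[
d_td_t^*+d_t^*d_t=\sum_jZ_j^*Z_j+\sum_{j,k}e_je_k^*[Z_j,Z_k^*].
\]
The terms in which all indices exceed $\ell$ add up to $d'd'^*+d'^*d'\ge0$, where
$d'=\sum_{j>\ell}e_jZ_j$. We discard them. If exactly one of $j,k$ exceeds $\ell$, then $c_{kj}=0$
and $\theta_{jk}(x_0)=0$. Next, put
\[
G(u)=\sum_{j,k\le\ell}\big((\delta_{jk}-Y_{jk})Z_ju,Z_ku\big)+\sum_{j,k\le\ell}(Y_{jk}Z_k^*u,Z_j^*u).
\]
Integration by parts yields
\[
\sum_{j\le\ell}\|Z_ju\|^2=G(u)-\sum_{j,k\le\ell}(Y_{jk}[Z_j,Z_k^*]u,u)+(\mathcal Eu,u).
\]
Combining these facts with \eqref{eq:comm}, we obtain
\[
\|d_tu\|^2+\|d_t^*u\|^2\ge G(u)+\Rre(h_YT_0u,u)+t\Rre(\Theta_Yu,u)+\Rre(\mathcal Eu,u).
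\]

It remains to absorb the last term. For $i\le\ell$ put
$X_i=\sum_{j\le\ell}(\delta_{ji}-Y_{ji})Z_ju$ and $X_i'=\sum_{j\le\ell}Y_{ij}Z_j^*u$. Since
$Y^2\le Y$ and $(I-Y)^2\le I-Y$, we have $\sum_i(\|X_i\|^2+\|X_i'\|^2)\le G(u)$. For a smooth matrix
$a$, uniformly in $t$,
\[
(aZ_iu,u)=(aX_i,u)+(u,a^*X_i')+O(\|u\|^2),\qquad (aZ_i^*u,u)=(u,a^*Z_iu)+O(\|u\|^2).
\]
Hence $|(\mathcal Eu,u)|\le G(u)+C\|u\|^2$. The lemma follows because $\dbar_t-d_t$ is bounded
independently of $t$.
\end{proof}

\section{The Basic Estimate}\label{sec:basic}

Our basic estimate concerns the bundle $\mathcal K=\Lambda^{0,*}\otimes\bigwedge^*\C^N$. Let
$\varepsilon$ act as $(-1)^k$ on $\bigwedge^k\C^N$, and let $\iota_j$ be contraction with the $j$th
basis vector. For $w\in\C^N$ put $\delta_w=\sum_{j=1}^N(z_j-w_j)\iota_j$. Operators on forms act on
the first factor of $\mathcal K$.

Call a form degree $p$ \emph{good for the sign $+$} if $p\ge q$, and \emph{good for the sign $-$} if
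$p\le m-q$.

\begin{prop}\label{prop:basic}
Let $M$ satisfy $\Zl(q)$, and fix $w\in\C^N$ and a sign $\pm$. There are a metric on $T^{1,0}M$, a
real $\lambda\in C^\infty(M)$, an operator $B$ of order zero with $\WF(B)\cap\Sigma^\pm=\emptyset$,
and constants $c,C>0$ with the following property. For all $t\ge1$, the operator
$\nabla=\varepsilon\dbar_{\pm t}+\sqrt t\,\delta_w$ satisfies
\begin{equation}\label{eq:basic}
(ct-C\sqrt t)\|u\|^2\le\|\nabla u\|^2+\|\nabla^*u\|^2+C\|Bu\|_{1/2}^2
\end{equation}
for every smooth section $u$ of $\mathcal K$ whose components all have good form degree.
\end{prop}

The metric and the weight may depend on $w$. This is why local data suffice.

\subsection{Local estimates}

\begin{lem}\label{lem:local}
Fix $x_0\in M$ and a sign, and use the metric and weight of Section \ref{sec:local}. There are a
cutoff $0\le\chi\le1$ equal to $1$ near $x_0$, an operator $B$ of order zero with
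$\WF(B)\cap\Sigma^\pm=\emptyset$, and $c,C>0$ such that
\[
ct\|\chi u\|^2\le\|\dbar_{\pm t}u\|^2+\|\dbar_{\pm t}^*u\|^2+C\|u\|^2+C\|Bu\|_{1/2}^2
\]
for all $t\ge0$ and all smooth forms $u$ on $M$ of good degree.
\end{lem}

\begin{proof}
Write the matrix of $\Upsilon$ so that $\tr(\Upsilon\Lev|_W)=\sum\Upsilon_{jk}c_{kj}$.

For the sign $+$, take $Y=\Upsilon$. A monomial of degree at least $q$ contains at least $q-r$ of
$\bar\omega_1,\dots,\bar\omega_\ell$. Diagonalizing $\Lev|_W$ at a point and using \eqref{eq:perc},
we get $h_Y\ge0$ in good degrees. In these degrees also
$\Theta_Y(x_0)\ge q-r-\tr\Upsilon(x_0)>0$.

For the sign $-$, take $Y=I-\Upsilon$, so that $e_je_k^*-Y_{jk}=-(e_k^*e_j-\Upsilon_{jk})$. A
monomial of degree at most $m-q$ omits at least $q-r$ of $\bar\omega_1,\dots,\bar\omega_\ell$. The
same reasoning gives $-h_Y\ge0$ and $-\Theta_Y(x_0)>0$ in good degrees.

In either case, choose $\chi$ supported in the part of $U$ where the Hermitian part of $\pm\Theta_Y$
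exceeds a positive constant. The principal symbol $\chi^2\sigma(T_0)h_Y$ of $\chi h_YT_0\chi$ is
Hermitian, and it is nonnegative in a conic neighborhood of $\Sigma^\pm$. Choose $B$ with
$\WF(B)\cap\Sigma^\pm=\emptyset$ and with scalar principal symbol equal to $1$ outside that
neighborhood. For large $C$, the principal symbol of $\chi h_YT_0\chi+CB^*\Lambda B$ is nonnegative
everywhere. The sharp G{\aa}rding inequality for systems \cite{LN66} says that the real part of such
a first order operator is bounded below on $L^2$. Thus
\[
\Rre(h_YT_0\chi u,\chi u)\ge-C\|u\|^2-C\|Bu\|_{1/2}^2 .
\]
Now apply Lemma \ref{lem:identity} to $\chi u$ with parameter $\pm t$, and note that
$[\dbar_{\pm t},\chi]$ is a bundle map independent of $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
If $w\in M$, take the data of Lemma \ref{lem:local} with $x_0=w$. If $w\notin M$, take any metric and
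$\lambda=\chi=0$, $B=0$, so that the inequality of that lemma is trivial.

We have $\delta_w\delta_w^*+\delta_w^*\delta_w=|z-w|^2$. Since $\varepsilon$ anticommutes with
$\iota_j^*$,
\[
\varepsilon\dbar_{\pm t}\,\delta_w^*+\delta_w^*\,\varepsilon\dbar_{\pm t}
=\sum_j\varepsilon\iota_j^*\,[\dbarb,\bar z_j],
\]
and this is a bundle map independent of $t$. Therefore
\begin{align*}
\|\nabla u\|^2+\|\nabla^*u\|^2
&\ge\|\dbar_{\pm t}u\|^2+\|\dbar_{\pm t}^*u\|^2+t\big\||z-w|u\big\|^2-C\sqrt t\|u\|^2\\
&\ge t\int_M\big(c\chi^2+|z-w|^2\big)|u|^2-C\sqrt t\|u\|^2-C\|Bu\|_{1/2}^2 .
\end{align*}
The function $c\chi^2+|z-w|^2$ has a positive minimum on $M$, and \eqref{eq:basic} follows.
\end{proof}

\section{Regularity Theory for $\dbarb$}\label{sec:reg}

\subsection{Microlocal exactness}
Fix a degree preserving operator $A_+$ of order zero on forms, with real scalar principal symbol,
such that $\WF(I-A_+)\cap\Sigma^+=\emptyset$ and $\WF(A_+)\cap\Sigma^-=\emptyset$. Put $A_-=I-A_+$,
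and let $A$ denote either of the two.

By a \emph{complex} we mean a pair $(E,D)$ of the following kind. The graded bundle $E=\bigoplus E^p$
is a finite sum of copies of the bundles $\Lambda^{0,j}$, on which $A$ acts diagonally. The operator
$D$ is pseudodifferential of order one, raises the grading by one, satisfies $D^2=0$, and has an
exact symbol sequence off $\Sigma$.

The operator $\D=D+D^*$ is self-adjoint and $\|\D u\|^2=\|Du\|^2+\|D^*u\|^2$. Bounded functions of
$\Box=\D^2$ preserve the grading and commute with $D$ and $D^*$. Since $\D$ is elliptic off $\Sigma$,
\begin{equation}\label{eq:elliptic}
\|Bu\|_1\le C(\|\D u\|+\|u\|)\qquad\text{if $B$ has order zero and }\WF(B)\cap\Sigma=\emptyset .
\end{equation}
Such a $B$ is thus compact from $\Dom\D$ to $L^2$. This applies to $[D,A]$, $[\D,A]$ and $(I-A)A$. In
particular, $[A,(\D\pm i)^{-1}]=(\D\pm i)^{-1}[\D,A](\D\pm i)^{-1}$ is compact. By the
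Stone--Weierstrass theorem,
\begin{equation}\label{eq:compactcomm}
[A,\varphi(\Box)]\text{ is compact for every continuous $\varphi$ vanishing at infinity.}
\end{equation}

\begin{defn}
The complex is \emph{$A$-exact in degree $p$} if there are $L^2$-bounded operators $h,h'$ and a
compact operator $\mathcal C$ such that, in the sense of distributions,
\begin{equation}\label{eq:homotopy}
A=Dh+h'D+\mathcal C\qquad\text{on }C^\infty(E^p).
\end{equation}
\end{defn}

This property does not involve the metric. It is preserved when $D$ is conjugated by an invertible,
grading preserving operator $X$ of order zero, because $X^{-1}AX-A$ is compact. By Friedrichs' lemma,
\eqref{eq:homotopy} is equivalent to
\begin{equation}\label{eq:weak}
(Af,v)=(hf,D^*v)+(h'Df,v)+(\mathcal Cf,v)
\end{equation}
for all $f\in\Dom D$ and $v\in\Dom D^*$ of degree $p$. Since $A^*-A$ is compact, $D$ is $A$-exact in
degree $p$ if and only if $D^*$, with the grading reversed, is $A$-exact in degree $-p$.

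\begin{lem}\label{lem:weyl}
If $(E,D)$ is not $A$-exact in degree $p$, then there are $u_k\in C^\infty(E^p)$ with $\|u_k\|=1$,
$u_k\to0$ weakly, $\|\D u_k\|\to0$ and $\|(I-A)u_k\|\to0$.
\end{lem}

\begin{proof}
Let $\epsilon>0$, and let $\varphi$ be a continuous function on $[0,\infty)$ that equals $1$ near $0$
and is supported in $[0,\epsilon^2]$. Put $\psi(x)=(1-\varphi(x))/x$ and $b=D^*\psi(\Box)$. Then $b$
is bounded from $L^2$ to $\Dom\D$, and $I=Db+bD+\varphi(\Box)$. Hence
\[
A=D(Ab)+(Ab)D+[A,D]b+A\varphi(\Box).
\]
The operator $[A,D]b$ is compact. By hypothesis, then, $A\varphi(\Box)$ is not compact in degree $p$.

Choose a weakly null sequence $f_j$ of degree $p$ with $\|A\varphi(\Box)f_j\|=1$, and put
$v_j=\varphi(\Box)Af_j$. By \eqref{eq:compactcomm}, $v_j-A\varphi(\Box)f_j\to0$. So $\|v_j\|\to1$,
and $(I-A)v_j\to0$ by \eqref{eq:elliptic}. Also $\|v_j\|_{-1}\to0$ and
$\|\D v_j\|\le\epsilon\|v_j\|$. To finish, take a diagonal sequence as $\epsilon\to0$, approximate it
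by smooth sections in the graph norm, and normalize.
\end{proof}

Let $g$ be a grading preserving operator of order zero that commutes with $D$. Its \emph{cone} is
the complex
\[
E_g^p=E^p\oplus E^{p+1},\qquad D_g(a,b)=(Da+gb,\,-Db).
\]
The adjoint is $D_g^*(v,y)=(D^*v,\,g^*v-D^*y)$.

\begin{lem}\label{lem:cone}
If the cone of $g-w$ is $A$-exact in degree $p$ for every $w\in\C$, then $(E,D)$ is $A$-exact in
degrees $p$ and $p+1$.
\end{lem}

\begin{proof}
Suppose that $(E,D)$ is not $A$-exact in degree $p$. We use Calkin's construction \cite{Ca41}. Fix a
free ultrafilter on $\mathbb N$ and take all limits in $k$ along it. Consider the bounded sequences
$(u_k)$ in $L^2(E^p)$ with weak limit $0$, modulo those with $\lim\|u_k\|=0$. They form a Hilbert
space $\mathfrak H$ with inner product $\lim(u_k,v_k)$. Bounded operators act on $\mathfrak H$
termwise, and compact operators act as zero.

Let $R=(I+\Box)^{-1}$. Since $0\le R\le I$, the powers $R^j$ converge strongly on $\mathfrak H$ to
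the orthogonal projection $P$ onto $\{v\in\mathfrak H:Rv=v\}$. By Lemma \ref{lem:weyl}, the closed
subspace
\[
\mathfrak N=\{v\in\mathfrak H:Rv=v,\ Av=v\}
\]
is nonzero. On $\mathfrak H$ the operator $A$ commutes with $g^*$ and with $R$, hence with $P$. So
$Pg^*$ maps $\mathfrak N$ into itself. We will show that $Pg^*-\bar w$ is bounded below on
$\mathfrak N$ for every $w\in\C$. This is impossible, because a boundary point of the spectrum of a
bounded operator is an approximate eigenvalue.

Fix $w$ and $v=(u_k)\in\mathfrak N$. The sequence $v_k=Ru_k$ also represents $v$, and
$\Box v_k=u_k-v_k\to0$. Hence $Dv_k\to0$ and $D^*v_k\to0$. Put $f_k=(g-w)^*v_k$, so that
$D^*f_k=(g-w)^*D^*v_k\to0$. Fix $j\geq1$, and let $Q=R+R^2+\dots+R^j$ and $y_k=DQf_k$. The operator
$DQ$ is bounded and $\Box Q=I-R^j$. Therefore $(y_k)$ is bounded and
\[
f_k-D^*y_k=R^jf_k+DQD^*f_k=R^jf_k+o(1).
\]
In other words,
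\[
D_{g-w}(v_k,0)=o(1),\qquad D_{g-w}^*(v_k,y_k)=(0,R^jf_k)+o(1).
\]
Apply \eqref{eq:weak} for the cone of $g-w$ to $(v_k,0)$ and $(v_k,y_k)$, and take the limit in $k$.
With $h=h_w$ the operator in that identity, we get
\[
\|v\|^2\le\|h_w\|\,\|v\|\,\|R^j(g-w)^*v\|.
\]
Letting $j\to\infty$ gives $\|v\|\le\|h_w\|\,\|(Pg^*-\bar w)v\|$, as required. This proves the
assertion in degree $p$.

Under the map $(v,y)\mapsto(y,-v)$, the operator $-D_{g-w}^*$ becomes the differential of the cone
of $g^*-\bar w$ on the adjoint complex, and $E^p_{g-w}$ becomes the part of degree $-p-1$. By the
case just proved, $D^*$ is $A$-exact in degree $-p-1$. Thus $D$ is $A$-exact in degree $p+1$.
\end{proof}

\subsection{Closed range at each Sobolev level}

\begin{prop}\label{prop:closed}
Let $M$ satisfy $\Zl(q)$, let $q\le p\le m-q$, and let $s\in\R$. Then both operators in
\[
H^s_{0,p-1}(M)\xrightarrow{\ \dbarb\ }H^s_{0,p}(M)\xrightarrow{\ \dbarb\ }H^s_{0,p+1}(M)
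\]
have closed range, and the cohomology at the middle term is finite dimensional.
\end{prop}

\begin{proof}
We work in $L^2$ with $D=\Lambda^s\dbarb\Lambda^{-s}$. The operators $g_j=\Lambda^sz_j\Lambda^{-s}$
commute with $D$ and with each other. For $w\in\C^N$, form successively the cones of
$g_1-w_1,\dots,g_N-w_N$, letting each $g_j$ act diagonally on the preceding cone. The result is the
complex
\[
D^w=\Lambda^s(\varepsilon\dbarb+\delta_w)\Lambda^{-s}
\]
on $\mathcal K$, where $\Lambda^{0,j}\otimes\bigwedge^k\C^N$ has degree $j-k$. We claim that $D^w$ is
$A_+$-exact in degree $p$ and $A_-$-exact in degree $p-N$. In degree $p$ all form degrees are at
least $p$, and in degree $p-N$ they are at most $p$. So they are good for the respective signs.

Fix the sign and take the data of Proposition \ref{prop:basic}. Let $X$ act as
$t^{k/2}\Lambda^se^{\pm t\lambda}\Lambda^{-s}$ on $\Lambda^{0,*}\otimes\bigwedge^k\C^N$. Since
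$\nabla-\varepsilon\dbarb$ is a bundle map and $\Lambda^s$ has scalar principal symbol,
\[
D':=X^{-1}D^wX=\Lambda^s\nabla\Lambda^{-s}=\nabla+\varepsilon\Gamma+R_t .
\]
Here $\Gamma=[\Lambda^s,\dbarb]\Lambda^{-s}$ has order zero and is independent of $t$, while $R_t$
has order $-1$. Fix $t\ge1$ so large that $ct-C\sqrt t>2\|\Gamma\|^2$.

If the claim fails, apply Lemma \ref{lem:weyl} to $D'$, using the metric of Proposition
\ref{prop:basic}, and put $v_k=A_\pm u_k$. Then $\|v_k\|\to1$ and $v_k\to0$ weakly. By
\eqref{eq:elliptic}, the commutator $[D'+D'^*,A_\pm]$ sends $u_k$ to a null sequence, so
$D'v_k\to0$ and $D'^*v_k\to0$. Since $R_t$ is compact,
\[
\limsup_{k\to\infty}\big(\|\nabla v_k\|^2+\|\nabla^*v_k\|^2\big)\le2\|\Gamma\|^2 .
\]
Moreover $\WF(BA_\pm)\cap\Sigma=\emptyset$. Hence $Bv_k$ is bounded in $H^1$ and weakly null, and so
$\|Bv_k\|_{1/2}\to0$. These facts contradict \eqref{eq:basic}, and the claim is proved.

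The claim holds for every $w\in\C^N$. We may therefore apply Lemma \ref{lem:cone} $N$ times,
eliminating $w_N,\dots,w_1$ in turn. For $A_+$ we keep the degree fixed, and for $A_-$ we raise it by
one at each step. It follows that $D$ is both $A_+$-exact and $A_-$-exact in degree $p$. Adding the
two identities \eqref{eq:weak} with $f=v=u$ gives
\[
\|u\|\le C\big(\|Du\|+\|D^*u\|+\|\mathcal Cu\|\big)
\]
for $u\in\Dom D\cap\Dom D^*$ of degree $p$, with $\mathcal C$ compact. So every bounded sequence of
degree $p$ with $Du_k\to0$ and $D^*u_k\to0$ has a convergent subsequence. By
\cite[Theorems 1.1.2 and 1.1.3]{Ho65}, this property implies that both ranges are closed and that
$\ker D\cap\ker D^*$ is finite dimensional.
\end{proof}

\subsection{Nearby Sobolev levels}

\begin{lem}\label{lem:nearby}
Let $D$ be a first order pseudodifferential operator between Hermitian bundles on a compact manifold,
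with closed range in $L^2$. Let $S^0$ and $\Pi^0$ be the orthogonal projections onto its kernel and
range, and let $K^0$ be its canonical solution operator, extended by zero on $(\Ran D)^\perp$. For
small $|\sigma|$, these three operators are bounded on $H^\sigma$. Moreover, $S^0$ and $\Pi^0$
project $H^\sigma$ onto the kernel and the range of $D$ acting on $H^\sigma$.
\end{lem}

\begin{proof}
The self-adjoint operator $\D=\left(\begin{smallmatrix}0&D^*\\ D&0\end{smallmatrix}\right)$ has
closed range. So it has no spectrum in $0<|\zeta|\le\delta$ for some $\delta>0$. The operators
$\Gamma_\sigma=[\Lambda^\sigma,\D]\Lambda^{-\sigma}$ form a holomorphic family of order zero with
$\Gamma_0=0$. Hence $\|\Gamma_\sigma\|\to0$ as $\sigma\to0$. Now $\Lambda^\sigma$ identifies $\D$ on
$H^\sigma$ with $\D+\Gamma_\sigma$ on $L^2$. Thus, for small $|\sigma|$, the operators $\D-\zeta$
with $|\zeta|=\delta$ have uniformly bounded inverses on $H^\sigma$. These inverses agree with the
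$L^2$ resolvent on the smaller of the spaces $H^\sigma$ and $L^2$. By the spectral theorem,
\[
\begin{pmatrix}S^0&0\\0&I-\Pi^0\end{pmatrix}=\frac{-1}{2\pi i}\oint_{|\zeta|=\delta}(\D-\zeta)^{-1}d\zeta,
\qquad
\begin{pmatrix}0&K^0\\K^{0*}&0\end{pmatrix}=\frac1{2\pi i}\oint_{|\zeta|=\delta}(\D-\zeta)^{-1}\frac{d\zeta}\zeta .
\]
This proves boundedness. The identities $DS^0=0$ and $DK^0=\Pi^0$ extend from smooth sections to
$H^\sigma$ by continuity. The identities $K^0D=I-S^0$ and $\Pi^0D=D$ extend to the domain of $D$ in
$H^\sigma$ by Friedrichs' lemma. Together they give the last assertion.
\end{proof}

\subsection{Gluing the Sobolev levels}
Consider the Sobolev spaces $H^s$ of a Hermitian bundle over a compact manifold. Let $J_\infty$ be an
open interval containing $0$, and let subspaces $\V_s\subset H^s$ be given for $s\in J_\infty$. Call
an operator \emph{admissible on $J\subset J_\infty$} if, for each $s\in J$, it extends from smooth
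sections to a bounded projection of $H^s$ onto $\V_s$.

\begin{prop}\label{prop:glue}
Suppose that every point of $J_\infty$ has a neighborhood on which some operator is admissible. Let
$P^0$ be admissible near $0$, and let $\epsilon>0$. Then there is an operator $P$, admissible on all
of $J_\infty$, with $\|P-P^0\|_{L^2\to L^2}<\epsilon$.
\end{prop}

\begin{proof}
\emph{Step 1: the algebras.} For $j\ge0$, let $\pi_j$ be the spectral projection of $\Lambda$ for
$[2^j,2^{j+1})$. We use the equivalent norm $(\sum_j4^{js}\|\pi_ju\|^2)^{1/2}$ on $H^s$ and identify
an operator $X$ with its block matrix $X_{jk}=\pi_jX\pi_k$. For a compact interval $J$, possibly a
point, let $\A(J)$ be the space of block matrices with
\[
\|X\|_J=\sum_{d\in\mathbb Z}\ \max_{s\in J}2^{sd}\ \sup_{j-k=d}\|X_{jk}\|_{L^2\to L^2}<\infty .
\]
The weight is submultiplicative in $d$, so $\A(J)$ is a unital Banach algebra. We need four facts.

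(a) An element $X\in\A(J)$ acts on $H^s$, for $s\in J$, with norm at most $\|X\|_J$. Indeed, by
orthogonality, its $d$th diagonal has norm $2^{sd}\sup_{j-k=d}\|X_{jk}\|$.

(b) If $X$ is bounded on $H^{a-\eta}$ and $H^{b+\eta}$ with $\eta>0$, then $X\in\A([a,b])$. Indeed,
boundedness on $H^s$ gives $\|X_{jk}\|\le C2^{-s(j-k)}$. Use $s=b+\eta$ for $j\ge k$ and $s=a-\eta$
for $j<k$.

(c) Call an element of $\A(J)$ \emph{banded} if it has only finitely many nonzero diagonals. Banded
elements are dense in $\A(J)$, and they belong to $\A(J')$ for every $J'$.

(d) Let $a\le b\le c$. Split $X\in\A(\{b\})$ as $X^++X^-$, where $X^+$ consists of the diagonals with
$d\ge0$. Then $\|X^+\|_{[a,b]}+\|X^-\|_{[b,c]}=\|X\|_{\{b\}}$. Also
$\A([a,b])\cap\A([b,c])=\A([a,c])$.

We also use two algebraic remarks. If $P\in\A(J)$ is admissible on $J$, then so is $P+PX(I-P)$ for
every $X\in\A(J)$. If $P'\in\A(J)$ is also admissible on $J$, then
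\begin{equation}\label{eq:proj}
PP'=P',\qquad (I-P')(I-P)=I-P',\qquad P'-P=P(P'-P)(I-P).
\end{equation}

\emph{Step 2: adjacent intervals.} Let $P_1\in\A([a,b])$ and $P_2\in\A([b,c])$ be admissible on their
intervals, and put $Q_i=I-P_i$. Let $\mathcal N$ be the closed subspace of $\A(\{b\})$ whose elements
map $H^b$ into $\V_b$ and vanish on $\V_b$. It contains $P_2-P_1$. For $Y\in\A(\{b\})$ define a
bounded operator $\Psi_Y$ on $\mathcal N$ by
\[
\Psi_Y(X)=P_1X^+Q_1+P_2\,YX^-(I-Y)\,Q_2 .
\]
It depends continuously on $Y$ in operator norm. By \eqref{eq:proj}, $P_2P_1=P_1$ and $Q_1Q_2=Q_1$,
so $\Psi_{P_1}(X)=P_1XQ_1=X$. By (c), $\Psi_Y$ is therefore invertible for some banded $Y$. Solve
$\Psi_Y(X)=P_2-P_1$. Then
\[
P_1+P_1X^+Q_1=P_2-P_2\,YX^-(I-Y)\,Q_2 .
\]
By (c) and (d), the left side lies in $\A([a,b])$ and is admissible on $[a,b]$. Likewise, the right
side lies in $\A([b,c])$ and is admissible on $[b,c]$. So this matrix lies in $\A([a,c])$ and is
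admissible on $[a,c]$.

Every compact interval $J\subset J_\infty$ can be cut into finitely many intervals, each contained in
one of the given open neighborhoods. By (b) and repeated gluing, $\A(J)$ contains an element
admissible on $J$.

\emph{Step 3: exhaustion.} Let $\{0\}=J_0\subset J_1\subset\cdots$ be compact intervals that exhaust
$J_\infty$. By (b), $P^0\in\A(J_0)$. Suppose that $P^{(k)}\in\A(J_k)$ is admissible on $J_k$, starting
from $P^{(0)}=P^0$. By Step 2, choose $P'\in\A(J_{k+1})$ admissible on $J_{k+1}$. For banded $Y$, the
operator
\[
P^{(k+1)}=P'+P'Y(I-P')
\]
lies in $\A(J_{k+1})$ and is admissible on $J_{k+1}$. By \eqref{eq:proj}, it tends to $P^{(k)}$ in
$\A(J_k)$ as $Y$ tends to $P^{(k)}-P'$ in $\A(J_k)$. So we can arrange that
$\|P^{(k+1)}-P^{(k)}\|_{J_k}<2^{-k-1}\epsilon$. For each $i$, the sequence $(P^{(k)})_{k\ge i}$ then
converges in $\A(J_i)$, and the limit $P$ is independent of $i$. By (a), $P$ maps $H^s$ into the
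closed subspace $\V_s$ and fixes that subspace, for every $s\in J_\infty$. Finally,
$\|P-P^0\|_{J_0}<\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

\subsection{The projections}
Let $q\le j\le n-q$. By Proposition \ref{prop:closed}, $\dbarb:H^s_{0,j-1}\to H^s_{0,j}$ has closed
range for every $s\in\R$. Apply Lemma \ref{lem:nearby} to $\Lambda^s\dbarb\Lambda^{-s}$ for each $s$.
It shows that the kernels of these operators satisfy the hypothesis of Proposition \ref{prop:glue}
with $J_\infty=\R$, and so do their ranges. We obtain projections $S_{j-1}$ onto the kernel and
$\Pi_j$ onto the range that are bounded on every $H^s$. In the $L^2$ operator norm, they are as close
as we wish to the orthogonal projections.

For $q\le p\le m-q$, replace $\Pi_p$ by $\Pi_pS_p$. Since the range of $\dbarb$ lies in its kernel,
this preserves the properties just listed, and now $\Pi_pS_p=S_p\Pi_p=\Pi_p$. Thus
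$\Har_p=S_p-\Pi_p$ is a projection bounded on every $H^s$. It has finite rank on $L^2$ by Proposition
\ref{prop:closed}. The space $\Har_p(C^\infty)$ is finite dimensional, consists of smooth forms, and
is dense in $\Har_p(H^s)$. Hence it equals $\Har_p(H^s)$ for every $s$, and $\Har_p$ has a smooth
kernel.

\subsection{The solution operators}
For $f\in H^s_{0,j}$, choose $u\in H^s_{0,j-1}$ with $\dbarb u=\Pi_jf$, and put
$K_jf=(I-S_{j-1})u$. This does not depend on $u$, and therefore not on $s$. By closed range we can
take $\|u\|_s\le C_s\|f\|_s$, so $K_j$ is bounded on every $H^s$. On smooth forms,
\[
\dbarb K_j=\Pi_j,\qquad K_j\dbarb=I-S_{j-1},\qquad \dbarb K_j\dbarb=\dbarb,\qquad
I=\dbarb K_p+K_{p+1}\dbarb+\Har_p ,
\]
and $\dbarb\Har_p=0$, $\Har_p\dbarb=0$. By continuity these identities hold on all currents.

\subsection{The inner product}
For the two extreme degrees, use the conventions $\Pi_{q-1}=0$ and $S_{n-q}=I$. Then, for
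$q-1\le j\le n-q$,
\[
L^2_{0,j}=\Ran\Pi_j\oplus\Ran(S_j-\Pi_j)\oplus\Ran(I-S_j).
\]
Declare the three summands orthogonal, and keep the original inner product on the last two. Let
$N_j$ be the restriction of $\Pi_j\Pi_j^*$ to the first summand. For $b\in\Ran\Pi_j$ we have
$\|b\|^2=(b,\Pi_j^*b)$, and so $I\le N_j\le\|\Pi_j\|^2$. Define
\[
\langle b,b'\rangle_\dagger=(N_j^{-1}b,b'),\qquad b,b'\in\Ran\Pi_j .
\]
If the projections are close enough to the orthogonal ones, then
$(1-\epsilon)\|u\|\le\|u\|_\dagger\le(1+\epsilon)\|u\|$.

Let $q\le j\le n-q$ again. By construction, $S_{j-1}$, $\Pi_j$ and $\Har_p$ are the
$\dagger$-orthogonal projections onto the kernel, the range and the harmonic space. The operator
$K_j$ vanishes on $\ker\Pi_j$ and takes values in $\ker S_{j-1}$, so it is the canonical solution
operator. This proves (iii), (iv), (v) and the first half of (ii).

\subsection{The complex Green operator}
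We claim that
\begin{equation}\label{eq:adjoint}
K_j^\dagger=\Pi_jK_j^*(I-S_{j-1}).
\end{equation}
Given $f\in L^2_{0,j}$ and $u\in L^2_{0,j-1}$, put $y=K_j^*(I-S_{j-1})u$ and $b=N_j^{-1}\Pi_jf$. Since
$K_j\Pi_j=K_j$, we have $\Pi_j^*y=y$. Therefore
\[
\langle f,\Pi_jy\rangle_\dagger=(b,\Pi_j\Pi_j^*y)=(\Pi_jf,y)=(K_jf,(I-S_{j-1})u)
=\langle K_jf,u\rangle_\dagger ,
\]
which is \eqref{eq:adjoint}. The operator $K_j^*$ is bounded on $H^s$ because $K_j$ is bounded on
$H^{-s}$. So $K_j^\dagger$ is bounded on every $H^s$, and (ii) is proved.

As in any Hilbert complex with closed ranges, the Green operator is
\begin{equation}\label{eq:green}
G_{p,\dagger}=K_p^\dagger K_p+K_{p+1}K_{p+1}^\dagger .
\end{equation}
Indeed, the first term inverts $\dbarb\dbarb^\dagger$ on $\Ran\Pi_p$, and the second inverts
$\dbarb^\dagger\dbarb$ on $\Ran(I-S_p)$. This proves (i).

Finally, $\dbarb^\dagger K_j^\dagger=I-S_{j-1}$ and $\Box_{b,\dagger}G_{p,\dagger}=I-\Har_p$. For
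$s\ge0$, the ranges of $\dbarb^\dagger$ and $\Box_{b,\dagger}$ on $H^s$ are therefore
$H^s\cap\ker S_{j-1}$ and $H^s\cap\ker\Har_p$. Both are closed, which proves (vi). \qed

\section{Proofs of Theorems \ref{thm:one} and \ref{thm:domain}}\label{sec:one}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Proposition \ref{prop:closed} gives (i) for $\dbarb$. The operator $\dbarb^*$ on $H^s$ is the adjoint
of $\dbarb$ on $H^{-s}$ under the $L^2$ pairing, so it has closed range as well. The case $s=0$ of
the same proposition gives (ii).

Let $K_j^0$ be the canonical solution operators for the original inner product. The four solution
operators in (iii) are $K_p^0$, $K_{p+1}^0$ and their adjoints, and $G_p$ is given by the analogue of
\eqref{eq:green}. So (iii) follows from Lemma \ref{lem:nearby} and duality.

For (iv) we use an idea of Laufer \cite{La75}. When $N=n$, we can add a $(0,1)$ field to
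$\partial/\partial z_1$ to obtain a complex vector field $X$ tangent to $M$. The $\dbarb$-complex is
the de Rham complex of $M$ modulo the ideal generated by $dz_1,\dots,dz_n$. The Lie derivative along
$X$ commutes with $d$ and annihilates each $dz_j$. Hence it acts on the smooth $\dbarb$-cohomology in
degree $p$. Multiplication by $z_1$ acts there too, and the commutator of the two is $Xz_1=1$. By
Theorem \ref{thm:two}(iv), this cohomology is finite dimensional and isomorphic to the $L^2$
cohomology, that is, to $\ker\Box_b$. A commutator has trace zero, so the dimension is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
Let $P_t$ be the orthogonal projection of $L^2_{0,p-1}(\Omega,e^{-t|z|^2})$ onto $\ker\dbar$. Let
$K_t$ be the minimal solution operator for $\dbar$ on closed $(0,p)$-forms, for the same weight.
Kohn's theorem states that for each $k$, and all sufficiently large $t$, both operators are bounded
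on $H^s(\Omega)$ for $0\le s\le k$; see \cite{Ko73} and \cite[\S6.1]{ChSh01}.

For $0\le\sigma<\frac12$, the space $H^{-\sigma}(\Omega)$ of restrictions is dual to
$H^\sigma(\Omega)$, and the unweighted adjoint of $P_t$ is $e^{-t|z|^2}P_te^{t|z|^2}$. So $P_t$ is
bounded on $H^s(\Omega)$ for $-\frac12<s\le k$. Its range $\V_s$ is independent of $t$: it is
$H^s\cap\ker\dbar$ for $s\ge0$, and the closure of $\V_0$ for $s<0$.

Rychkov \cite{Ry99} constructed one extension operator that is bounded from $H^s(\Omega)$ to
$H^s(\C^n)$ for all real $s$. Multiplying it by a cutoff, we obtain such an extension operator $E$
into a flat torus containing $\overline\Omega$. Let $\rho$ denote restriction to $\Omega$. Then
$EP_t\rho$ is admissible on $(-\frac12,k)$ for the subspaces $E\V_s$. Proposition \ref{prop:glue}
gives an operator $P$ that is admissible on $(-\frac12,\infty)$. Thus $S=\rho PE$ is a bounded
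projection of $H^s_{0,p-1}(\Omega)$ onto $H^s\cap\ker\dbar$ for every $s\ge0$.

Put $Kf=(I-S)K_tf$, so that $\dbar Kf=f$. Two $L^2$ solutions of $\dbar u=f$ differ by an element of
$\ker\dbar$, so $K$ does not depend on $t$. Given $s\ge0$, choose $t$ so that $K_t$ is bounded on
$H^s$. Then $K$ is bounded on $H^s$ as well.
\end{proof}

\end{document}
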